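# Singular points of two-bridge character varieties are non-integral at 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every two-bridge knot, we prove that every singular point of the curve of irreducible $\mathrm{SL}_2(\mathbb C)$-characters is non-integral at every prime over 2. In particular, every intersection of two components of this curve detects an essential surface. We give a criterion for which boundary slopes are detected. For an Ohtsuki–Riley–Sakuma epimorphism onto an arbitrary two-bridge knot, we count the intersection points detecting each slope.

## 1. Introduction

Let $r=q/p$, where $0<q<p$ are odd and coprime. Up to mirror image, every two-bridge knot is some $K_r$. Its group is
$$\Gamma_r=\langle a,b\mid \omega a=b\omega\rangle,\qquad \omega=a^{\epsilon_1}b^{\epsilon_2}\cdots b^{\epsilon_{p-1}},\qquad \epsilon_i=(-1)^{\lfloor iq/p\rfloor}.$$
The meridian is $a$. The longitude is $\lambda=\omega^*\omega a^{-2\sigma}$, where $\omega^*$ is $\omega$ written backwards and $\sigma=\sum_{i=1}^{p-1}\epsilon_i$. Let $X_r\subset\mathbb C^2$ be the closure of the set of irreducible characters, in the coordinates $x=\operatorname{tr}a$ and $y=\operatorname{tr}ab^{-1}$.

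Suppose that, at some finite place, an algebraic character has $\operatorname{tr}a$ non-integral and $\operatorname{tr}(a^j\lambda)$ integral. The action on the Bruhat–Tits tree then produces an essential surface of boundary slope $j$ ([CS], [SZ, Corollary 3]). We say that the character *detects* the slope $j$ at that place.

### Previous results

Non-integrality of the intersection points of components of $X_r$ was known for two infinite families.

* Chu [Chu] treated the knots $J(2n,2n)$, where the detected slope is $0$. She checked eight further knots by computation. She asked when intersection points are non-integral, when they are non-integral over 2, and which slopes they detect.
* Bailly-Hall, Chu, Dovgodko, Ganguly, Kang and Sun [BCD] treated the hyperbolic knots $[3\sigma_1,2\zeta_1,\dots,3\sigma_{n+1}]$, whose groups map onto the trefoil group. They proved that intersection points lying on the trefoil component are non-integral and detect the slope $6\sum\sigma_i$.

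In related work, [MPL] gives smooth models for double twist knots, and [PP] studies reduction modulo odd primes.

### New results

A *minimal path* is an edge path $\gamma=(\infty=s_0,s_1,\dots,s_{n+1}=r)$ in the Farey graph whose vertices are distinct and in which only consecutive vertices are adjacent. Its length is $|\gamma|=n+1$. Its *turning number* $\ell_i\ge2$ is the number of triangles at $s_i$ between the two edges of $\gamma$. Put
$$e(\gamma)=\sum_{i=1}^n\operatorname{sign}(s_{i+1}-s_i),\qquad \operatorname{sl}(\gamma)=2e(\gamma)+2\sigma,\qquad \nu(\gamma)=\Big\lfloor\tfrac12\prod_{i=1}^n(\ell_i-1)\Big\rfloor .$$
There are finitely many minimal paths, and the numbers $\operatorname{sl}(\gamma)$ are the boundary slopes of $K_r$ ([HT]; see the end of §5 for the normalization).

**Theorem A.** *Let $K_r$ be any two-bridge knot. Let $(x_0,y_0)$ be any singular point of $X_r$, for example a point on two components. Then $x_0$ is non-integral at every prime over 2. It is integral over every odd prime that divides no turning number of a minimal path.*

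Thus the answer to Chu's first two questions is "always". The reason is that the $\mathrm{PSL}_2$ model of $X_r$ is smooth in characteristic 2 (Proposition 2). No other prime can replace 2: for the knot $7_4$, the formulas of [Chu] give $x_0^2=3\pm\frac32\sqrt{-1}$.

To describe slopes, fix any embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_2$. Section 2 recalls polynomials $T(s)^2\in\mathbb Z[x,y]$ indexed by the Farey vertices $s$. At a point of $X_r$ with $|x|>1$, there is a unique minimal path along which all $T(s_i)^2$ are integral. We call it the *type* of the point. A point of type $\gamma$ detects $\operatorname{sl}(\gamma)$ (§4).

Likewise, the type of an ideal point is the unique minimal path along which all $T(s_i)^2$ are finite. Their values there have the form $4\cos^2(\pi j_i/\ell_i)$ (§5). The *class* of a point of either kind is its type together with the residues of $T(s_1)^2,\dots,T(s_n)^2$ in $\overline{\mathbb F}_2$.

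**Theorem B.** *Partition the components of $X_r$ into two sets, with unions $X'$ and $X''$. Then $X'\cap X''$ contains an affine point of class $C$ if and only if both $X'$ and $X''$ have an ideal point of class $C$. Hence the slopes detected by $X'\cap X''$ at the chosen place are exactly the slopes of the types of these common classes.*

For epimorphisms the answer is completely explicit. Let $\Theta$ be the group generated by the reflections in the Farey edges ending at $\infty$ or $r$, and let $\tilde r\in\Theta r\cap(0,1)$. Ohtsuki, Riley and Sakuma [ORS] construct an epimorphism $\Gamma_{\tilde r}\to\Gamma_r$ with $a\mapsto a$, $b\mapsto b$ and $\tilde\lambda\mapsto\lambda^d$. The integer $d$ is odd [HS, Theorem 2.2]. Essentially all epimorphisms between two-bridge knot groups arise in this way [ALSS]. Write $X_{\tilde r}=X_r\cup Y$, where $Y$ is the union of the remaining components.

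For a minimal path $\gamma$ to $r$, the union $\Theta\gamma$ is a tree (§7). Let $\tilde\gamma$ be the path in this tree from $\infty$ to $\tilde r$.

**Theorem C.** *Suppose that $\tilde r\ne r$ and that $K_{\tilde r}$ is hyperbolic. For every minimal path $\gamma$ to $r$, we have $|\tilde\gamma|>|\gamma|$. Counted with intersection multiplicity, exactly*
$$\nu(\gamma)\,\big(|\tilde\gamma|-|\gamma|\big)$$
*points of $X_r\cap Y$ have type $\gamma$ as points of $X_r$. Each detects the slope $d\cdot\operatorname{sl}(\gamma)$ of $K_{\tilde r}$. Moreover, every component of $X_r$ meets $Y$.*

We have $\nu(\gamma)=0$ only when all $\ell_i=2$, and then $\operatorname{sl}(\gamma)=0$. So $d$ times *every* nonzero boundary slope of $K_r$ is detected, at every place over 2.

**Examples.** For the trefoil, only $\gamma=(\infty,0,\frac13)$ has $\nu(\gamma)>0$. All intersection points therefore detect $6d$. This is the case treated in [BCD].

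For the figure-eight knot, take $r=\frac35$ and $\tilde r=\frac{63}{115}$, for which $d=3$. The paths $(\infty,0,\frac12,\frac35)$ and $(\infty,1,\frac23,\frac35)$ have $\nu=1$ and slopes $4$ and $-4$. The corresponding paths $\tilde\gamma$ are
$$\big(\infty,0,\tfrac12,\tfrac6{11},\tfrac{23}{42},\tfrac{63}{115}\big),\qquad \big(\infty,1,\tfrac23,\tfrac35,\tfrac47,\tfrac59,\tfrac{11}{20},\tfrac{17}{31},\tfrac{40}{73},\tfrac{63}{115}\big).$$
The third minimal path has $\nu=0$. So there are eight intersection points: two detect $12$ and six detect $-12$.

Chu also asks about knots that are not two-bridge. We do not address that question.

## 2. The Markoff map

This section recalls known material from [Bo], [Che] and [Ri].

A *Markoff map* is a function $T$ from $\mathbb Q\cup\{\infty\}$ to a commutative ring such that
$$T(c)+T(c')=T(s)T(s')\tag{2.1}$$
whenever $\{s,s',c\}$ and $\{s,s',c'\}$ are the two Farey triangles on an edge. Its values on one triangle can be chosen freely, and they determine it. The quantity
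$$\kappa=T(s)^2+T(s')^2+T(c)^2-T(s)T(s')T(c)\tag{2.2}$$
is the same for all triangles.

Each triangle has one vertex in each of the three parity classes, represented by $0/1$, $1/1$ and $1/0$. Changing the sign of $T$ on two parity classes gives another Markoff map.

From now on, $T$ is the Markoff map to $\mathbb Z[w,z]$ with
$$T(\infty)=0,\qquad T(0)=w,\qquad T(1)=z.$$
Put $W=w^2$ and $Z=z^2$. The sign changes show that the values of $T$ on the three parity classes lie in $w\mathbb Z[W,Z]$, $z\mathbb Z[W,Z]$ and $wz\mathbb Z[W,Z]$ respectively.

Write $T(r)=zQ$, with $Q=Q_r\in\mathbb Z[W,Z]$. Choose a triangle containing $r$, and write its other two values as $wP$ and $wzR$. Then (2.2) reads
$$WP^2+ZQ^2+WZR^2-WZ\,PQR=W+Z.\tag{2.3}$$
Setting $W=0$ gives $Q(0,Z)=\pm1$. So neither $W$ nor $Z$ divides $Q$, even modulo 2.

Substitute
$$W=2+y-x^2,\qquad Z=2-y,\qquad\text{so that}\quad \kappa=4-x^2,$$
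and put $\Phi_r(x,y)=Q_r(W,Z)$. The irreducible characters of $\Gamma_r$ are the zeros of $\Phi_r$ with $WZ\neq0$ ([Che, Theorem 7.2], [BCD, Lemma 3.3]). Hence $X_r=\{\Phi_r=0\}$.

**Lemma 1.** *As a polynomial in $y$, $\Phi_r$ has leading coefficient $\pm1$, and its discriminant is odd at $x=0$. In particular, $\Phi_r$ is square-free.*

*Proof.* Induction on the denominator using (2.1) shows that, for $j/h\in[0,1]$, the polynomial $T(j/h)$ is $w^{h-j}z^j$ plus terms of lower total degree. So $\Phi_r$ has degree $(p-1)/2$ in $y$, with leading coefficient $\pm1$.

The function $j/h\mapsto2\cos(h\theta+j\pi/2)$ is a Markoff map vanishing at $\infty$. It has $x=0$ and $y=2\cos2\theta$. Therefore $\Phi_r(0,2\cos2\theta)=\pm\sin p\theta/\sin\theta$. The roots of $\Phi_r(0,y)$ are thus $2\cos(2\pi i/p)$ for $1\le i\le(p-1)/2$. Since $p$ is odd, they remain distinct modulo every prime over 2. ∎

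## 3. Smoothness in characteristic 2

Subscripts $W$ and $Z$ denote partial derivatives.

**Proposition 2.** *In $\mathbb Z[W,Z]$ we have*
$$W^2PR\,Q_W\equiv1\pmod{(2,Q)}.$$
*In particular, the affine curve $Q=0$ is smooth over $\mathbb F_2$.*

*Proof.* Reduce (2.3) modulo 2 and apply the operator $1+W\partial_W$. In characteristic 2, this operator sends $Wh$ to $W^2h_W$, and squares have derivative zero. We obtain
$$ZQ^2+W^2Z\,(PQR)_W=Z.$$
Cancel $Z$ in the domain $\mathbb F_2[W,Z]$, and then reduce modulo $Q$. ∎

*Proof of the first assertion of Theorem A.* By Lemma 1, the singular points are finite in number, hence algebraic, and none has $x_0=0$. We have
$$\partial_x\Phi_r=-2xQ_W,\qquad \partial_y\Phi_r=Q_W-Q_Z.$$
So at a singular point
$$Q=Q_W=Q_Z=0.\tag{3.1}$$
Suppose that $x_0$ is integral at a prime over 2. By Lemma 1, so is $y_0$, and hence so are $W$ and $Z$. Proposition 2 then gives $0=1$ in the residue field, a contradiction. ∎

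## 4. Types and slopes

In this section $\mathbb K$ is any algebraically closed field of characteristic 0 with a non-archimedean absolute value. Fix $w,z,x\in\mathbb K$ with
$$T(r)=0,\qquad w^2+z^2=\kappa=4-x^2,\qquad \Lambda:=|x|>1.$$
We allow $z=0$. Call a vertex $s$ *small* if $|T(s)|\le1$. Since $|\kappa|=\Lambda^2$, equation (2.2) shows that if two vertices of a triangle are small, then the third vertex $c$ satisfies
$$|T(c)|=\Lambda,\qquad |T(c)^2-\kappa|\le\Lambda.\tag{4.1}$$

The next lemma is a non-archimedean form of Bowditch's connectedness argument [Bo].

**Lemma 3.** *The small vertices span a tree. Hence there is a unique minimal path from $\infty$ to $r$ whose vertices are all small.*

*Proof.* By (4.1), no triangle has three small vertices. Every longer cycle in the Farey graph has a chord, so the small vertices span a forest.

Let $\{s,s'\}$ be an edge with neither end small. By (2.1), one of the two opposite vertices, say $c$, has $|T(c)|\ge|T(s)T(s')|$. Crossing the edge $\{s,c\}$ produces the value $T(s)T(c)-T(s')$, whose absolute value is $|T(s)T(c)|$. The same holds for $\{s',c\}$. By induction, no vertex on the side of $\{s,s'\}$ containing $c$ is small.

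Thus every edge separating two small vertices has a small endpoint. The edges separating two non-adjacent small vertices are the interior edges of a chain of triangles between them. Choosing a small endpoint of each such edge joins the two vertices. So the forest is connected. Since it is an induced subgraph, its embedded path from $\infty$ to $r$ is minimal. ∎

This path $\gamma=(s_0,\dots,s_{n+1})$ is the type. The edge $\{0,1\}$ separates $\infty$ from $r$, so minimality gives $s_1\in\{0,1\}$ and $s_i\in(0,1)$ for $i\geq2$.

**Lemma 4.** *There is a representation $\rho$ of $\Gamma_r$ with character $(x,2-z^2)$ such that the eigenvalues of $\rho(a^{\operatorname{sl}(\gamma)}\lambda)$ have absolute value 1.*

*Proof.* Write $x=m+m^{-1}$ with $|m|=\Lambda$. Put $\delta=m-m^{-1}$, so that $\delta^2=-\kappa$. Define elements of $\mathrm{SL}_2(\mathbb K)$ by
$$A=\begin{pmatrix}m&0\\0&m^{-1}\end{pmatrix},\quad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad E=\frac1\delta\begin{pmatrix}w&-z\\-z&-w\end{pmatrix},\quad B=EAE^{-1}.$$
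They satisfy $E^2=J^2=-I$, $JE=-EJ$ and $JAJ^{-1}=A^{-1}$. Also $\operatorname{tr}AE=w$, $\operatorname{tr}AEJ=z$ and $\operatorname{tr}AB^{-1}=2-z^2$.

For $j/h\in[0,\infty]$, consider the Christoffel word in $AE$ and $J$:
$$\Omega(j/h)=\prod_{i=0}^{h-1}\Big(J^{\lfloor ij/h\rfloor}\,AE\,J^{-\lfloor ij/h\rfloor}\Big)\cdot J^{j}.$$
For neighbours $s<s'$ with mediant $s\oplus s'$, the standard factorization of Christoffel words is
$$\Omega(s\oplus s')=\Omega(s)\Omega(s').\tag{4.2}$$
Unless $(s,s')=(0,\infty)$, one of $s,s'$ is the mediant of the other and a vertex $s''$. By Cayley–Hamilton, $\Omega(s\oplus s')+\Omega(s'')$ then equals either $(\operatorname{tr}\Omega(s))\,\Omega(s')$ or $(\operatorname{tr}\Omega(s'))\,\Omega(s)$. Induction from $0,1,\infty$ gives $\operatorname{tr}\Omega(s)=T(s)$ and $\operatorname{tr}(A^{-1}\Omega(s))=0$. Hence
$$\Omega(s)=\begin{pmatrix}mT(s)/\delta&\beta_s\\ \beta_s'&-T(s)/(m\delta)\end{pmatrix}$$
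for some $\beta_s,\beta_s'$.

If $s$ is small, the determinant gives $|\beta_s\beta_s'|=1$. If $s<s'$ are small neighbours, then (4.1) and the upper left entry of (4.2) give $|\beta_s\beta'_{s'}|=\Lambda$. Therefore $|\beta_s|=\Lambda|\beta_{s'}|$. Following $\gamma$ from $\beta_\infty=1$, we find
$$|\beta_r|=\Lambda^{1-e(\gamma)}.$$

Let $U=\omega(A,B)$. The relations among $A,E,J$ give $\Omega(r)=\pm AEUJ$. This matrix is antidiagonal because $T(r)=0$. So $EU$ is diagonal, with upper left entry $\pm\beta_r/m$. In particular $EU$ commutes with $A$, which means that $UA=BU$. Thus $a\mapsto A$, $b\mapsto B$ defines a representation $\rho$.

Since $\epsilon_{p-i}=\epsilon_i$, we have $\rho(\omega^*)=EUE^{-1}$. So $\rho(\lambda)=-(EU)^2A^{-2\sigma}$. This matrix is diagonal, and its upper left entry has absolute value $\Lambda^{-2e(\gamma)-2\sigma}$. ∎

We next introduce coordinates along $\gamma$. Define polynomials $S_j(t)$ by $S_0=0$, $S_1=1$ and $S_{j+1}=tS_j-S_{j-1}$. The polynomial $S_\ell$ is monic, with roots $2\cos(\pi j/\ell)$ for $0<j<\ell$. It is separable in every characteristic not dividing $2\ell$, and $S_{\ell-1}^2\equiv1\pmod{S_\ell}$.

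Put $t_i=T(s_i)$. For $1\le i\le n$, list the neighbours of $s_i$ in order as $(c_j)_{j\in\mathbb Z}$, with $c_0=s_{i-1}$ and $c_{\ell_i}=s_{i+1}$. Put $u_i=T(c_1)$. Then $(t_1,u_1)$ is $(w,z)$ or $(z,w)$, and $|u_i|=\Lambda$ by (4.1). By (2.1),
$$T(c_j)=S_j(t_i)u_i-S_{j-1}(t_i)t_{i-1}\qquad(j\ge1).\tag{4.3}$$
In particular,
$$t_{i+1}=S_{\ell_i}(t_i)u_i-S_{\ell_i-1}(t_i)t_{i-1}.\tag{4.4}$$

Let $D=z\partial_w-w\partial_z$. This derivation of $\mathbb Z[w,z]$ kills $\kappa$. Below, we apply $D$ to polynomials and then evaluate at our point.

**Lemma 5.** *If $|2\ell_1\cdots\ell_n|=1$, then $|DT(r)|=\Lambda^{|\gamma|}$.*

*Proof.* We have $Dt_0=0$ and $|Dt_1|=|u_1|=\Lambda$. Suppose that $|Dt_i|=\Lambda^i$ and $|Dt_{i-1}|\le\Lambda^i$. Differentiating (2.2) gives
$$(2u_i-t_{i-1}t_i)Du_i=(t_iu_i-2t_{i-1})Dt_{i-1}+(t_{i-1}u_i-2t_i)Dt_i,$$
so $|Du_i|\le\Lambda^i$.

By (4.4), $|S_{\ell_i}(t_i)|<1$. Separability over the residue field then gives $|S'_{\ell_i}(t_i)|=1$. Now differentiate (4.4). The term $S'_{\ell_i}(t_i)u_iDt_i$ has absolute value $\Lambda^{i+1}$. All the other terms have absolute value at most $\Lambda^i$. So $|Dt_{i+1}|=\Lambda^{i+1}$, and the lemma follows by induction. ∎

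*End of the proof of Theorem A.* At a singular point, (3.1) gives $DT(r)=D(zQ)=0$. If $|x_0|>1$ at a place over an odd prime, Lemma 5 shows that this prime divides some $\ell_i$. ∎

## 5. Ideal points

Let $k$ be a finite extension of $\mathbb Q_2$ over which all components of $X_r$ are defined. Assume that $k$ contains $\sqrt{-1}$ and the roots of $S_\ell$ for every turning number $\ell$. Let $\mathfrak o$ be its ring of integers and $\mathfrak m$ the maximal ideal of $\mathfrak o$.

Put $\tau=1/x$. We apply §4 to an algebraic closure $\mathbb K$ of $k((\tau))$ with the *$\tau$-adic* absolute value, whose residue characteristic is 0. A *branch* is a root $\eta\in\mathbb K$ of $\Phi_r(1/\tau,y)$. These roots are simple, and each has $WZ\ne0$.

The count in the next lemma is due to Ohtsuki [Oh] (see also [CEO]). We will need the equations in its proof.

**Lemma 6.** *All branches lie in $k((\tau))$, and exactly $\nu(\gamma)$ of them have type $\gamma$.*

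*Proof.* Put $v_i=\tau u_i$ and $t_0=t_{n+1}=0$. The value $u_{i+1}$ is either $T(c_{\ell_i-1})$ or $t_it_{i+1}-T(c_{\ell_i-1})$, and the choice depends only on $\gamma$. Using (4.3) and (4.4), we obtain
$$v_1^2+\tau^2t_1^2=4\tau^2-1,\tag{5.1}$$
$$S_{\ell_i}(t_i)v_i=\tau\big(t_{i+1}+S_{\ell_i-1}(t_i)t_{i-1}\big)\qquad(1\le i\le n),\tag{5.2}$$
$$v_{i+1}=\pm S_{\ell_i-1}(t_i)v_i+\tau g_i(t_1,\dots,t_n)\qquad(1\le i<n).\tag{5.3}$$
The signs and the integer polynomials $g_i$ depend only on $\gamma$.

Conversely, these equations compute the values of $T$ along $\gamma$ from $(t_1,u_1)$. So their solutions with $|t_i|,|v_i|\le1$ correspond bijectively to the pairs $(w,z)$ of type $\gamma$ with $w^2+z^2=4-x^2$ and $T(r)=0$.

At $\tau=0$, the system says
$$v_1^2=-1,\qquad S_{\ell_i}(t_i)=0,\qquad v_{i+1}=\pm S_{\ell_i-1}(t_i)v_i.$$
It has $2\prod(\ell_i-1)$ solutions, and each has $v_i=\pm\sqrt{-1}$ for all $i$. In the order $v_1,t_1,v_2,t_2,\dots$, the Jacobian is triangular with nonzero diagonal. By Hensel's lemma, each solution lifts uniquely, and the lift lies in $k[[\tau]]^{2n}$.

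Each branch gives four pairs $(\pm w,\pm z)$. There are two further pairs, those with $z=0$, and they have the same type as each other. The count follows. ∎

Since $\Phi_r$ is monic in $y$ up to sign, the branches are precisely the ideal points of $X_r$. The proof also shows that the value of $T(s_i)^2$ at an ideal point is the square of a root of $S_{\ell_i}$.

When $z=0$, every value of $T$ is $0$ or $\pm w$. So all $t_i=0$, and (5.2) gives $S_{\ell_i}(0)=0$. The type is therefore the unique minimal path $\gamma_0$ whose turning numbers are all even. The representation in Lemma 4 is then abelian, so $\operatorname{sl}(\gamma_0)=0$. Hence $\operatorname{sl}(\gamma)=2(e(\gamma)-e(\gamma_0))$, which is the formula of [HT, Proposition 2].

## 6. Proof of Theorem B

We pass from ideal points to 2-adic points using the ring $\mathcal A=\mathfrak o[[\tau]][\tau^{-1}]$. Its elements can be evaluated at any $x_0\in\overline{\mathbb Q}_2$ with $|x_0|>1$. Weierstrass preparation gives the following fact.

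**(W)** If $N\in\mathcal A$ has nonzero reduction $\bar N$ modulo $\mathfrak m$, then $N$ has exactly $\operatorname{ord}_\tau\bar N-\operatorname{ord}_\tau N$ zeros with $|x_0|>1$, counted with multiplicity. If it has none, it is a unit of $\mathcal A$.

Let $G$ be a factor of $\Phi_r$ that is monic in $y$. By Gauss's lemma, $G\in\mathfrak o[x,y]$. For a class $C$, let $G_C=\prod(y-\eta)$, where $\eta$ runs over the roots of $G$ of class $C$. Thus $G=\prod_CG_C$.

**Lemma 7.** *We have $G_C\in\mathcal A[y]$. If $|x_0|>1$ and $G_C(x_0,y_0)=0$, then $(x_0,y_0)$ has class $C$.*

*Proof.* Call a set $\mathcal S$ of branches *split* if $\prod_{\eta\in\mathcal S}(y-\eta)\in\mathcal A[y]$. Suppose that $\mathcal S$ is split and that $f\in\mathcal A[y]$ satisfies $f(\eta)\in k[[\tau]]$ for all $\eta\in\mathcal S$. Then
$$\chi(\xi)=\prod_{\eta\in\mathcal S}(\xi-f(\eta))$$
has coefficients in $\mathcal A\cap k[[\tau]]=\mathfrak o[[\tau]]$. In particular, the constant term of each $f(\eta)$ lies in $\mathfrak o$.

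Let $\mathcal S'\subset\mathcal S$ be the subset on which this constant term has a given residue $\alpha$. We claim that $\mathcal S'$ is split. Hensel's lemma over $\mathfrak o[[\tau]]$ gives a factorization $\chi=\chi_1\chi_2$ into comaximal monic polynomials. Modulo $(\mathfrak m,\tau)$, the factor $\chi_1$ is a power of $\xi-\alpha$, and $\chi_2$ does not vanish at $\alpha$. Write $h_1\chi_1+h_2\chi_2=1$ and put $\varepsilon=(h_2\chi_2)(f)\in\mathcal A[y]$. Then $\varepsilon$ equals 1 on $\mathcal S'$ and 0 on $\mathcal S\setminus\mathcal S'$. The claim follows from
$$\xi^{\#(\mathcal S\setminus\mathcal S')}\prod_{\eta\in\mathcal S'}(\xi-\eta)=\prod_{\eta\in\mathcal S}\big(\xi-\varepsilon(\eta)\eta\big)\in\mathcal A[\xi].$$

We now separate the roots of $G$ by type, one vertex at a time. Suppose that the roots whose type begins with $s_0,\dots,s_i$ form a split set, where $s_i\neq r$. If $s_i$ is adjacent to $r$, the next vertex must be $r$. Otherwise there is a triangle $\{s_i,c,c'\}$ whose edge $\{c,c'\}$ separates $s_i$ from $r$. By minimality, the next vertex is $c$ or $c'$.

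Take $f=T(c)^2/\kappa$, which lies in $\mathcal A[y]$ because $\kappa=4-x^2$ is a unit of $\mathcal A$. By (4.1), $f(\eta)$ is a power series with constant term 0 if the next vertex is $c$, and 1 if it is $c'$. The claim separates the two cases. By induction, the roots of each type form a split set. Applying the claim to $f=T(s_i)^2$ for $i=1,\dots,n$ then gives $G_C\in\mathcal A[y]$.

Finally, let $\mathcal S$ be the set of roots of $G_C$, and take $f=T(s_i)^2$. Then $G_C$ divides $\chi(f)$ in $\mathcal A[y]$. So $f(x_0,y_0)$ is a root of the specialization of $\chi$ at $x_0$. It is therefore integral, with the residue prescribed by $C$. By Lemma 3, the point has class $C$. ∎

The next lemma shows that a class cannot be separated any further.

**Lemma 8.** *Let $f\in\mathcal A[y]$ satisfy $f(\eta)\in k[[\tau]]$ for every branch $\eta$ of type $\gamma$. Then the constant term of $f(\eta)$ lies in $\mathfrak o$, and its residue depends only on the class of $\eta$.*

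*Proof.* Let $\mathcal P=\mathfrak o[t_1,\dots,t_n,v_1,\dots,v_n]$. Let $\Sigma\subset k[[\tau]]^{2n}$ be the set of solutions of (5.1)–(5.3) with $z\ne0$, and let $\Sigma_0\subset\mathfrak o^{2n}$ be the set of their constant terms. Let $I\subset\mathcal P$ be the ideal obtained by setting $\tau=0$ in all the polynomials of $\mathcal P[\tau]$ that vanish on $\Sigma$.

*Claim: every element of $\mathcal P$ vanishing on $\Sigma_0$ lies in $I$.*

Let $I_1\subset I$ be generated by the equations (5.1)–(5.3) at $\tau=0$. Modulo $I_1$, the elements $v_1,v_2,\dots$ are successively seen to be units. Hence
$$\mathcal P/I_1=\mathfrak o[v_1,t_1,\dots,t_n]\big/\big(v_1^2+1,\,S_{\ell_1}(t_1),\dots,S_{\ell_n}(t_n)\big).$$
This ring is free over $\mathfrak o$ on the obvious monomials. After tensoring with $k$, it becomes the ring of all $k$-valued functions on the solutions at $\tau=0$. If $\gamma\ne\gamma_0$, then $\Sigma_0$ consists of all these solutions, and the claim follows.

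If $\gamma=\gamma_0$, then $\Sigma_0$ omits exactly the two solutions with $t_1=\dots=t_n=0$. An element of $\mathcal P/I_1$ vanishing on $\Sigma_0$ therefore has the form
$$(\alpha+\alpha'v_1)\Delta,\qquad \Delta=\prod_i \frac{S_{\ell_i}(t_i)}{t_i},$$
with $\alpha,\alpha'\in k$. The factors of $\Delta$ are monic, so $\alpha,\alpha'\in\mathfrak o$. It remains to show that $\Delta\in I$.

Write (5.2) as $M\cdot(t_1,\dots,t_n)^{\mathsf T}=0$, where $M$ is a matrix over $\mathcal P[\tau]$ with diagonal entries $v_iS_{\ell_i}(t_i)/t_i$ and all other entries divisible by $\tau$. On $\Sigma$ we have $t_1\ne0$, so $\det M$ vanishes there. Setting $\tau=0$ gives $v_1\cdots v_n\Delta\in I$, and hence $\Delta\in I$. This proves the claim.

Now substitute $y=2-z^2$ into $f$, where $z$ is $t_1$ or $v_1/\tau$. This expresses $f$ on $\Sigma$ as $\sum_{j\ge-h}f_j\tau^j$ with $f_j\in\mathcal P$. If $h>0$, the hypothesis forces $f_{-h}$ to vanish on $\Sigma_0$. By the claim, we can then lower $h$ by subtracting $\tau^{-h}$ times a polynomial that vanishes on $\Sigma$. So we may assume $h=0$. The constant term of $f(\eta)$ is then the value of $f_0$ at a corresponding point of $\Sigma_0$.

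Branches of the same class give points of $\Sigma_0$ that are congruent modulo $\mathfrak m$. Indeed, in characteristic 2 the residue of $t_i^2$ determines that of $t_i$, and $v_i=\pm\sqrt{-1}\equiv1$. The lemma follows. ∎

*Proof of Theorem B.* Write $\Phi_r=\pm GH$, where $G$ and $H$ are monic in $y$ and define $X'$ and $X''$. By Theorem A, every point of $X'\cap X''$ has $|x_0|>1$. By Lemma 7, such a point of class $C$ is a zero of both $G_C$ and $H_C$. So both curves have an ideal point of class $C$.

Conversely, suppose that $G_C$ and $H_C$ both have positive degree, but that no point of $X'\cap X''$ has class $C$. By Lemma 7, the resultant
$$N=\operatorname{Res}_y(G_C,\Phi_r/G_C)\in\mathcal A$$
has no zero with $|x_0|>1$. It divides the discriminant of $\Phi_r$, so $\bar N\ne0$ by Lemma 1. By (W), $N$ is a unit.

Hence some $f\in\mathcal A[y]$ equals 1 at the roots of $G_C$ and 0 at all other branches, including the roots of $H_C$. This contradicts Lemma 8. The statement about slopes follows from Lemma 4. ∎

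## 7. Proof of Theorem C

We use a known symmetry of Markoff maps (compare [Che, §7]). In any specialization with $T(r)=0$,
$$T(gs)=\pm T(s)\qquad\text{for all }g\in\Theta\text{ and all vertices }s.\tag{7.1}$$
To see this, let $g$ be the reflection in an edge $\{o,s\}$ with $o\in\{\infty,r\}$. It exchanges the opposite vertices $c$ and $c'$, and (2.1) gives $T(c')=-T(c)$. So $T\circ g$ agrees on the triangle $\{o,s,c\}$, and hence everywhere, with the map obtained from $T$ by changing signs on the parity classes of $o$ and $c$. This proves (7.1). Note also that $\Theta$ preserves parity classes.

Applying (7.1) in $\mathbb Z[w,z]/(T(r))$ shows that $T(r)$ divides $T(\tilde r)$. Thus
$$Q_{\tilde r}=F\,Q_r\qquad\text{with }F\in\mathbb Z[W,Z].$$
Since $\Phi_{\tilde r}$ is square-free, $F=0$ is a reduced equation for $Y$.

**Step 1: $F\equiv1\pmod{(2,Q_r)}$.** Choose $g\in\Theta$ with $gr=\tilde r$. Let $wP$ and $wzR$ be the other two values on a triangle at $r$. Let $w\tilde P$ and $wz\tilde R$ be the corresponding values on its image under $g$.

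Work in $\mathbb F_2[w,z]/(Q_r)$. Since $Q_r(0,0)=\pm1$, the elements $w$ and $z$ are not zero divisors. So (7.1) gives $\tilde P=P$ and $\tilde R=R$. Also $(Q_{\tilde r})_W=F\,(Q_r)_W$ in this ring. Proposition 2, applied to both knots, gives
$$1=W^2\tilde P\tilde R\,(Q_{\tilde r})_W=F\cdot W^2PR\,(Q_r)_W=F.$$
The congruence descends to $\mathbb F_2[W,Z]$, over which $\mathbb F_2[w,z]$ is free with basis $1,w,z,wz$.

**Step 2: the poles of $F$.** By the proof of Lemma 6, every minimal path $\gamma$ to $r$ is the type of some pair $(w,z)$ over $k((\tau))$. For any such pair, (7.1) shows that all vertices of $\Theta\gamma$ are small. The graph $\Theta\gamma$ is connected, because each generating reflection fixes an endpoint of $\gamma$. By Lemma 3 it is a tree, and $\tilde\gamma$ is the type of the same pair for $\tilde r$.

Where $T(r)=0$, we have $DT(\tilde r)=F\cdot DT(r)$. Lemma 5, applied to both knots, gives
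$$\operatorname{ord}_\tau F(\eta)=-\big(|\tilde\gamma|-|\gamma|\big)\tag{7.2}$$
for every branch $\eta$ of $X_r$ of type $\gamma$.

**Step 3: the count.** Let $\Phi_\gamma=\prod(y-\eta)$, where $\eta$ runs over the branches of $X_r$ of type $\gamma$. By Lemma 7, $\Phi_\gamma\in\mathcal A[y]$. Put
$$N_\gamma=\operatorname{Res}_y(\Phi_\gamma,F)=\prod_\eta F(\eta)\in\mathcal A.$$
This is the determinant of multiplication by $F$ on $\mathcal A[y]/(\Phi_\gamma)$. Step 1 therefore gives $\bar N_\gamma=1$. Lemma 6 and (7.2) give $\operatorname{ord}_\tau N_\gamma=-\nu(\gamma)(|\tilde\gamma|-|\gamma|)$. By (W), $N_\gamma$ has exactly $\nu(\gamma)(|\tilde\gamma|-|\gamma|)$ zeros with $|x_0|>1$.

The order of vanishing of $N_\gamma$ at $x_0$ is the length of
$$\overline{\mathbb Q}_2[[x-x_0]][y]/(\Phi_\gamma,F).$$
By Lemma 7, the roots of $\Phi_\gamma(x_0,y)$ are exactly the points of type $\gamma$ over $x_0$, and $\Phi_r/\Phi_\gamma$ does not vanish at them. So this length is the sum of the intersection multiplicities of $X_r$ and $Y$ at those points. This proves the count.

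At each such point, $a^{d\operatorname{sl}(\gamma)}\tilde\lambda$ maps to $(a^{\operatorname{sl}(\gamma)}\lambda)^d$, which has integral trace by Lemma 4. So the point detects $d\cdot\operatorname{sl}(\gamma)$.

**Step 4: $|\tilde\gamma|>|\gamma|$.** We have $|\tilde\gamma|\ge3$, since otherwise $\tilde r$ is adjacent to an integer and $K_{\tilde r}$ is a torus knot. So we may assume that $|\gamma|\ge3$.

Let $\Theta_\infty$ and $\Theta_r$ be the subgroups generated by the reflections in the edges at $\infty$ and at $r$ respectively. Write
$$\tilde r=g_0h_1g_1\cdots h_jg_j\,r,\qquad g_i\in\Theta_\infty,\quad h_i\in\Theta_r,$$
with $j$ minimal. Then $h_1,g_1,\dots,h_j,g_j$ are all nontrivial. Also $j\ge1$, because $\Theta_\infty r\cap(0,1)=\{r\}$.

The $2j+1$ paths $g_0\gamma,\ g_0h_1\gamma,\ g_0h_1g_1\gamma,\dots$, traversed in alternating directions, form a walk from $\infty$ to $\tilde r$ in the tree $\Theta\gamma$. A nontrivial Möbius transformation fixes at most two points. So at each junction at most one edge cancels from each side. Since $|\gamma|\geq3$, every copy retains an edge, and the resulting walk does not backtrack. It is therefore $\tilde\gamma$, and
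$$|\tilde\gamma|\ge(2j+1)|\gamma|-4j=|\gamma|+2j(|\gamma|-2)>|\gamma|.$$

Finally, let $G$ be the monic polynomial defining a component of $X_r$. By (7.2) and Step 4, the polynomial $\operatorname{Res}_y(G,F)$ has positive degree in $x$. It therefore has a root, so the component meets $Y$. ∎
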